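\documentclass[a4paper,11pt]{amsart}

\usepackage{amsfonts,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}

\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[The focal subgroup theorem for outer commutator words]
{A short proof of the focal subgroup theorem for outer commutator words}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Acciarri, Fern\'andez-Alcober and Shumyatsky proved that, for an outer
commutator word $w$ and a Sylow $p$-subgroup $P$ of a finite group $G$, the
$|G:P|$th powers of $w$-values that lie in $P$ generate $P\cap w(G)$.
We give a short proof which treats all outer commutator words together, by
induction on $|G|$. Like the original proof, it uses the solution of Ore's
conjecture. Apart from that, it needs only elementary group theory and the
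transfer homomorphism.
\end{abstract}

\maketitle

By Higman's Focal Subgroup Theorem \cite{higman}, a Sylow subgroup of the derived
subgroup of a finite group $G$ is generated by the commutators of $G$ that it
contains. To state an analogue for another group word $w$, let $G_w$ denote the
set of $w$-values in $G$, and let $w(G)=\langle G_w\rangle$ be the \emph{verbal
subgroup}. Thus $G_{w^m}$ consists of the $m$th powers of the $w$-values.
Acciarri, Fern\'andez-Alcober and Shumyatsky \cite{AFS} obtained the following
result, and the purpose of this note is to prove it more simply.

\begin{thmA}
Suppose that $w$ is an outer commutator word and that $P$ is a Sylow $p$-subgroup
of a finite group $G$. Write $|G|=p^am$ with $p\nmid m$. Then
\[
P\cap w(G)=\langle P\cap G_{w^m}\rangle.
\]
\end{thmA}

Here the \emph{outer commutator words\/} are defined recursively: an indeterminate
is one, and so is $[u,v]$ whenever $u$ and $v$ are outer commutator words with no
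indeterminate in common. The lower central words $\gamma_i$ and the derived words
$\delta_i$ are the standard examples. For soluble $G$, the theorem remains true
with $G_w$ in place of $G_{w^m}$. This is due to da Silva Alves and Shumyatsky
\cite{AS} for derived words, and to Detomi, Morigi and Shumyatsky \cite{DMS} for
all outer commutator words. For arbitrary finite groups the powers are needed
already when $w=\delta_2$, by a recent example of Detomi, Lucchini and Morigi
\cite{DLM}.

The proof in \cite{AFS}, which is the only earlier proof of Theorem A known to us,
has two stages. Derived words are treated first, by an induction that passes to
quotients and to $G'$, and that ends with Gasch\"utz's theorem on complements in
a perfect group. A general word is then represented by a binary tree and treated
by induction on its \emph{defect}. This second stage rests on a theorem of
Fern\'andez-Alcober and Morigi \cite{FM} about extensions of such trees.

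We keep from the first stage the plan of factoring out a minimal normal subgroup
$N$ and distinguishing three cases. The difference is that we choose $N$ inside
$w(G)'$, and that we aim only to show that the elements of $P\cap N$ are either
in $\langle P\cap G_{w^m}\rangle$ or redundant as generators. If $N$ is a
$p$-group which is not generated by $w$-values, then it is central in $w(G)$, and
the transfer puts it in the Frattini subgroup of $P\cap w(G)$. This works for
every outer commutator word. So the whole second stage disappears, together with
the theorem from \cite{FM}, and so do the reduction to perfect groups and the
appeal to Gasch\"utz's theorem.

One deep tool is common to both proofs, namely the theorem of Liebeck, O'Brien,
Shalev and Tiep \cite{LOST} which settled Ore's conjecture. We use it once, just
as it is used in \cite{AFS}. In particular, our proof still depends on the
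classification of finite simple groups.

\section{Preliminaries}

We need three short lemmas. The first allows us to lift generators from a
quotient group, and is a form of \cite[Lemma 1.1]{AFS}.

\begin{lem}
\label{lifting}
Let $P$ be a Sylow $p$-subgroup and $N$ a normal subgroup of a finite group $G$.
Then every $p$-element $x$ of $PN$ has a conjugate in $P\cap xN$.
\end{lem}

\begin{proof}
By Sylow's theorem in $PN$, we have $x\in P^{yn}=P^n$ for some $y\in P$ and
$n\in N$. Then $nxn^{-1}\in P\cap xN$.
\end{proof}

The second lemma adapts to an arbitrary outer commutator word the argument given
for derived words in \cite[Lemma 1.3]{AFS}. Statements of this kind are familiar
from the theory of marginal subgroups (see \cite{TS}), and we claim no novelty
for it.

\begin{lem}
\label{dichotomy}
Let $w$ be an outer commutator word, and let $N$ be a minimal normal subgroup of
a group $G$. If $[N,w(G)]\ne 1$, then $N=\langle N\cap G_w\rangle$.
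\end{lem}

\begin{proof}
We use induction on the number of indeterminates of $w$. If there is only one,
then $G_w=G$ and the claim is clear. Otherwise $w=[u,v]$, where $u$ and $v$ are
outer commutator words with no indeterminate in common. Since
$w(G)\le u(G)\cap v(G)$, the subgroup $N$ centralizes neither $u(G)$ nor $v(G)$.
By induction, $N$ is generated by $u$-values. Hence some $x\in N\cap G_u$ fails
to commute with some $y\in G_v$, and $[x,y]$ is a non-trivial element of
$N\cap G_w$. The subgroup $\langle N\cap G_w\rangle$ is therefore non-trivial.
As it is normal in $G$, it equals $N$.
\end{proof}

The third lemma is a classical application of the transfer (see
\cite[Satz IV.2.2]{huppert}).

\begin{lem}
\label{transfer}
If $S$ is a Sylow $p$-subgroup of a finite group $W$, then
$S\cap Z(W)\cap W'\le S'$.
\end{lem}

\begin{proof}
Let $\tau\colon W\to S/S'$ be the transfer, and let $z\in S\cap Z(W)\cap W'$.
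Since $tz=zt$ for every $t$ in a right transversal of $S$ in $W$, the definition
of $\tau$ gives $\tau(z)=z^{|W:S|}S'$. On the other hand $\tau(z)$ is trivial,
because $z\in W'$ and $S/S'$ is abelian. As $|W:S|$ is prime to $p$, we get
$z\in S'$.
\end{proof}

\section{The proof of Theorem A}

The result that we quote from \cite{LOST} is the following.

\begin{thm}
\label{ore}
In a finite non-abelian simple group, each element is of the form $[x,y]$.
\end{thm}

\begin{proof}[Proof of Theorem A]
We fix $w$, $p^a$ and $m$, and prove the equality for all groups $G$ whose order
\emph{divides\/} $p^am$, by induction on $|G|$. In such a group every $m$th power
is a $p$-element. Put
\[
W=w(G),\qquad S=P\cap W,\qquad Q=\langle P\cap G_{w^m}\rangle.
\]
Then $S$ is a Sylow $p$-subgroup of $W$ containing $Q$, and we must show that
$S=Q$. Note that
\begin{equation}
\label{values}
P\cap G_w\subseteq Q,
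\end{equation}
since $\langle g\rangle=\langle g^m\rangle$ for every $g\in P$.

If $W$ is abelian, then $g\mapsto g^m$ is a homomorphism from $W$ onto $S$. It
maps the generating set $G_w$ onto $G_{w^m}$, and so $S=Q$. We may thus assume
that $W'\ne 1$, and choose a minimal normal subgroup $N$ of $G$ with $N\le W'$.

By induction applied to $G/N$, the image of $S$ in $G/N$ lies in the subgroup
generated by the cosets $xN$ with $x\in PN\cap G_{w^m}$. The set $G_{w^m}$ is
closed under conjugation and consists of $p$-elements, so by Lemma \ref{lifting}
each of these cosets contains an element of $P\cap G_{w^m}$. Hence $S\le QN$,
and since $Q\le S$ we obtain
\begin{equation}
\label{supplement}
S=Q(S\cap N).
\end{equation}
There are three possibilities for $N$.

\smallskip
\noindent
(i) \emph{$N$ is a $p'$-group.}
Then $S\cap N=1$, and $S=Q$ by (\ref{supplement}).

\smallskip
\noindent
(ii) \emph{$N$ is a direct product of non-abelian simple groups.}
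Applying Theorem \ref{ore} in each factor, we see that all elements of $N$ are
commutators of elements of $N$. Thus $N_u=N_v=N$ implies $N_{[u,v]}=N$ when $u$
and $v$ have no indeterminate in common, and it follows that $N_w=N$. Now
$S\cap N\le Q$ by (\ref{values}), and $S=Q$ by (\ref{supplement}).

\smallskip
\noindent
(iii) \emph{$N$ is a $p$-group.}
Then $N\le S$, so that $S=QN$. If $[N,W]\ne 1$, Lemma \ref{dichotomy} and
(\ref{values}) give $N=\langle N\cap G_w\rangle\le Q$, whence $S=Q$. If
$[N,W]=1$, then the choice of $N$ and Lemma \ref{transfer} give
\[
N\le S\cap Z(W)\cap W'\le S'\le \Phi(S),
\]
where $\Phi(S)$ is the Frattini subgroup of the $p$-group $S$. Hence
$S=Q\Phi(S)$, and once more $S=Q$.
\end{proof}

\begin{rmk}
Theorem \ref{ore} enters only in case (ii), and only if $p$ divides $|N|$. So
the proof is independent of the classification when $w(G)$ is $p$-soluble.
\end{rmk}

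\end{document}
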